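\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\un}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ode}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\cI{\mathcal I}\def\cJ{\mathcal J}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cR{\mathcal R}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cW{\mathcal W}
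\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}

\begin{document}
\title{Reduced Lindbladian Dynamics on All Adiabatic Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\noindent{\bf Abstract}: We study a Lindblad equation whose Hamiltonian varies on the time scale $1/\eps$ and whose dissipator has amplitude $g$. Joye approximated the evolution of the populations by a completely positive reduced dynamics, with an error $\ode(\eps+g+g^2/\eps)$. For every finite dimensional system with separated energy levels, we construct a reduced Lindbladian for which the error is $\ode(\eps+g)$. No relation between $\eps$ and $g$ is needed, the levels may be degenerate, and no ergodicity is assumed. We also show that for simple spectrum Joye's reduced dynamics remains valid for $g^3\ll\eps$, and that this range is optimal. For levels of infinite multiplicity, we obtain a completely positive reduced dynamics in discrete time with error $\ode(\eps+g+g^N/\eps)$, for any $N$.

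\section{Introduction}

According to the adiabatic theorem \cite{K1,ASY}, a closed quantum system driven on a long time scale $1/\eps$ follows the spectral subspaces of its Hamiltonian up to errors of order $\eps$. The theorem extends to generators of contractions, and thus to open systems described by a Lindblad equation \cite{AFGG}. When the dissipator carries a second small parameter $g$, the gap of the Lindbladian closes as $g\to0$, and the two limits compete.

This problem was analysed by Joye \cite{J}, who treated a perturbative regime $g\ll\eps$, a slow drive regime $\eps\ll g$, and a transition regime $g^2\ll\eps$ which connects them. In the transition regime, the populations obey a Lindblad equation of their own, the \emph{reduced dynamics}, up to an error $\ode(\eps+g+g^2/\eps)$. For simple spectrum this is a classical Markov process. Outside this regime, the approximations of \cite{J} are built from the spectral data of the full Lindbladian, and they are not shown to preserve positivity.

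The conflict between positivity and long time accuracy is already known for time independent generators. Burgarth et al.\ \cite{BFNPY} construct block diagonal effective generators which are accurate for all times, and show that a block diagonal generator similar to the original one cannot in general be of Lindblad form. Tokieda et al.\ \cite{TESR} find that complete positivity fails at high orders of adiabatic elimination. The completely positive approximations of \cite{GSTV,BFGY} come with error bounds that grow in time. Bounds uniform in time are available when the dynamics relaxes fast enough, see \cite{IM} for the Redfield equation, but they depend on the relaxation gap.

We show that, in finite dimension, the dynamics of the populations can be made both Lindbladian and accurate on all time scales. A correction of order $g$ to Joye's reduced generator removes the term $g^2/\eps$ from the error, whatever the dissipator. The proof has two parts. First, in suitable coordinates, the exact slow dynamics is completely positive after a delay which stays bounded, in microscopic time, as $g\to0$. This recalls the initial slip observed for the Redfield equation \cite{SSO}. Second, the defect of positivity at shorter times can be repaired by a noise of relative size $g$ whose effect does not accumulate.

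We also determine the range of validity of the uncorrected reduced dynamics. Joye's condition $g^2\ll\eps$ is optimal if degenerate levels are allowed, whereas for simple spectrum the optimal condition is $g^3\ll\eps$.

\section{Setup and main results}\label{setup}

Let $\cH$ be a separable Hilbert space and $\cT(\cH)$ the trace class, with norm $\|\cdot\|_1$. We write $\|\cdot\|$ for the norm of operators on $\cH$ and of maps on $\cT(\cH)$, and $\Ad V=V\cdot V^*$. The abbreviations CP and CPTP stand for completely positive, and completely positive and trace preserving. With $I$ a finite set, let
\begin{equation}
\cL^{[g]}_t=\cL^0_t+g\cL^1_t=-\ii[H(t),\cdot]+g\sum_{l\in I}\Big(\Gamma_l(t)\cdot\Gamma_l^*(t)-\tfrac12\{\Gamma_l^*(t)\Gamma_l(t),\cdot\}\Big).
\end{equation}
The propagator defined by
\begin{equation}
\eps\partial_t\,\cU(t,s)=\cL^{[g]}_t\cU(t,s),\qquad \cU(s,s)=\un,\qquad 0\le s\le t\le1,
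\end{equation}
is CPTP, hence of norm one. For $g=0$ it is denoted by $\cU^0(t,s)$. Our hypotheses are those of \cite[\S2.3]{J}, with less regularity and no condition at $t=0$.

\medskip
\noindent{\bf Reg}\\
The maps $H=H^*$ and $\Gamma_l$, $l\in I$, from $[0,1]$ to $\cB(\cH)$ are $C^2$ in norm.

\medskip
\noindent{\bf Spec}\\
$H(t)=\sum_{j=1}^de_j(t)P_j(t)$, with $2\le d<\infty$, non zero spectral projectors $P_j(t)$ of any rank, and $e_{j+1}(t)-e_j(t)\ge G>0$ for all $t\in[0,1]$.

\medskip
The Kato operator solves $W'=KW$, $W(0)=\un$, where $K=\sum_jP_j'P_j$. It is unitary and $W(t)P_j(0)=P_j(t)W(t)$, see \cite{K1}. From now on $P_j=P_j(0)$, and
\[
\cW_t=\Ad W(t),\qquad \cP=\sum_j\Ad P_j,\qquad \cA=\cP\,\cT(\cH).
\]
A map $\cY$ on the space of populations $\cA$ is identified with $\cY\cP$. A \emph{reduced Lindbladian} is the restriction to $\cA$ of a Lindbladian whose Hamiltonian commutes with all $P_j$ and each of whose jump operators has the form $P_kVP_j$. If the spectrum of $H$ is simple, this is the generator of a Markov process on $\{1,\dots,d\}$. To a family $\cK_t$ of maps on $\cA$ we associate the propagator
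\begin{equation}
\eps\partial_t\Psi^{\cK}(t,s)=g\,\cK_t\Psi^{\cK}(t,s),\qquad \Psi^{\cK}(s,s)=\un .
\end{equation}

Joye's reduced dynamics is $\tilde\Psi=\Psi^{\tilde\cL}$, where $\tilde\cL_t=\cP\cW_t^{-1}\cL^1_t\cW_t\cP$. The theorem of \cite[\S2.3]{J} reads
\begin{equation}\label{joye}
\cU(t,0)\cP=\cW_t\tilde\Psi(t,0)\cP+\ode(\eps+g+g^2/\eps).
\end{equation}
In our estimates, the part of the error which is of order $\eps$ is that of the closed system,
\begin{equation}\label{Delta}
\Delta_\eps(t,s):=\big(\cU^0(t,s)\cW_s-\cW_t\big)\cP=\ode(\eps).
\end{equation}

All estimates below are uniform in $0<\eps\le1$, $0<g\le g_0$ and $0\le s\le t\le1$. The positive constants $g_0,c,C$ depend only on $d$, $G$, $|I|$ and the $C^2$ norms in {\bf Reg}, and on $n=\dim\cH$ when it is assumed finite. They may also depend on the parameters $u_0$ and $N$ introduced below and, when analyticity is assumed, on the functions $H$ and $\Gamma_l$.

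\subsection{Arbitrary time scales}

Our main result holds without any relation between $\eps$ and $g$.

\begin{thm}\label{main}
Assume {\bf Reg}, {\bf Spec} and $\dim\cH<\infty$.

\noindent i) For all $0<\eps\le1$ and $0<g\le g_0$, there is a continuous family of reduced Lindbladians $\cK_t=\tilde\cL_t+\ode(g)$ such that
\begin{equation}\label{maineq}
\cU(t,0)\cP=\cW_t\Psi^{\cK}(t,0)\cP+\Delta_\eps(t,0)+\ode(g).
\end{equation}
In particular, $\cU(t,0)\cP=\cW_t\Psi^{\cK}(t,0)\cP+\ode(\eps+g)$.

\noindent ii) Suppose in addition that the spectrum of $H(t)$ is simple, or that $H$ and the $\Gamma_l$ are real analytic near $[0,1]$. Then there are reduced Lindbladians $\cK_t=\tilde\cL_t+\ode(g)$, piecewise continuous in $t$ and independent of $\eps$, such that for all $s\le t$
\begin{equation}
\cU(t,s)\cW_s\cP=\cW_t\Psi^{\cK}(t,s)\cP+\Delta_\eps(t,s)+\ode(g).
\end{equation}
\end{thm}

Thus, however slow the drive, the populations form a Markovian open system by themselves.

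\begin{rem}
i) Let $\rho_j=P_j\rho_jP_j$ be a state and $k\ne j$. For all $\eps$, the transition probability is
\[
\tr\big(P_k(t)\cU(t,0)\rho_j\big)=\tr\big(P_k(t)\cU^0(t,0)\rho_j\big)+\tr\big(P_k\Psi^{\cK}(t,0)\rho_j\big)+\ode(g).
\]
Expanding $\Psi^{\cK}$ to first order in $g/\eps$ gives back the perturbative formula of \cite[\S2.1]{J}, with its error $\ode(g+g^2/\eps^2)$.\\
ii) For simple spectrum, $\cK_t$ is given by the formula \eqref{Ksimple}, which involves only the data at time $t$ in the Kato frame.\\
iii) If $H$ and the $\Gamma_l$ are constant, so is the generator $\cK$ of part ii), and
\[
\sup_{u\ge0}\big\|\e^{u\cL^{[g]}}\cP-\e^{ug\cK}\cP\big\|\le Cg ,
\]
with $C$ independent of the relaxation rates.\\
iv) The order $g$ of the error in \eqref{maineq} is optimal, see Section \ref{ex}.
\end{rem}

\subsection{Range of the uncorrected reduced dynamics}

We next ask when the correction to $\tilde\cL_t$ can be omitted. One of the answers involves the following condition.

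\medskip
\noindent{\bf Mix}\\
There is $u_0>0$ such that $\|\e^{u_0\tilde\cL_t}x\|_1\le\frac12\|x\|_1$ for all $t\in[0,1]$ and all traceless $x\in\cA$.

\begin{thm}\label{first}
Assume {\bf Reg} and {\bf Spec}.

\noindent i) If the spectrum of $H(t)$ is simple, then
\begin{equation}\label{cube}
\cU(t,0)\cP=\cW_t\tilde\Psi(t,0)\cP+\Delta_\eps(t,0)+\ode\big(g+\sqrt{g^3/\eps}\,\big).
\end{equation}
ii) If {\bf Mix} holds, with any multiplicities, the error in \eqref{cube} is $\ode(g)$. Moreover $\tilde\cL_t$ has a unique stationary state $\nu_t$, and for every state $\rho\in\cA$
\begin{equation}\label{slow}
\cU(t,0)\rho=\cW_t\nu_t+\ode\big(g+\eps/g+\e^{-cgt/\eps}\big).
\end{equation}
\end{thm}

Part i) says that the second order corrections to the transition rates stay invisible far beyond the time $g^{-2}$ at which one would expect to see them.

\begin{rem}
i) Since $2\sqrt{g^3/\eps}\le g+g^2/\eps$, estimate \eqref{cube} implies \eqref{joye}.\\
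ii) The range $g^3\ll\eps$ is optimal, even for constant data. The square root is optimal among bounds which are uniform over bounded data. For degenerate levels, the range $g^2\ll\eps$ of \eqref{joye} is optimal. These three statements are proved in Section \ref{ex}.\\
iii) Part ii) follows from a standard stability argument. The hypotheses {\bf Gen} and {\bf Split} of \cite{J} make $0$ a simple eigenvalue of the Markov generator $\tilde\cL_t$, which implies {\bf Mix} by compactness of $[0,1]$. So \eqref{slow} frees the slow drive theorem of \cite[\S2.2]{J} from the condition $g^2\ll\eps$.
\end{rem}

\subsection{Infinite multiplicities}

Without any assumption on the dimension, we reach every polynomial time scale with a reduced dynamics in discrete time.

\begin{thm}\label{infinite}
Assume {\bf Reg} and {\bf Spec}, and let $N\ge2$ be an integer. There are a constant $T$ and CPTP maps $\Omega_t=\un+Tg\tilde\cL_t+\ode(g^2)$ on $\cA$, independent of $\eps$, such that, with $t_i=iT\eps$ and $t_m\le t<t_{m+1}$,
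\begin{equation}
\cU(t,0)\cP=\cW_t\,\Omega_{t_{m-1}}\cdots\Omega_{t_0}\cP+\Delta_\eps(t,0)+\ode(g+g^N/\eps).
\end{equation}
If $\dim\cH<\infty$, the maps $\Omega_t$ can be chosen so that the error is $\ode(g)$.
\end{thm}

\begin{rem}
Two questions are left open. We do not know whether Theorem \ref{main} holds for levels of infinite multiplicity. And for degenerate levels and non analytic data, our generator $\cK_t$ depends on $\eps$ and on the data at other times, though not on the initial state. We can remove this dependence only in discrete time.
\end{rem}

Section \ref{secslow} constructs the slow dynamics and proves that it is CP after a delay. This is Proposition \ref{pos}, on which most of the paper rests. Theorem \ref{main} is proved in Section \ref{secred} and Theorem \ref{first} in Section \ref{secback}. Section \ref{ex} contains the examples and Section \ref{secgen} the proof of Theorem \ref{infinite}. An integration by parts is deferred to the Appendix.

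\section{The slow dynamics}\label{secslow}

We work from now on in the Kato frame. Thus $H$ stands for $W^*HW=\sum_je_j(t)P_j$ and $\Gamma_l$ for $W^*\Gamma_lW$. The maps $\cL^0,\cL^1,\cL^{[g]}$ are built from these operators, so that $\tilde\cL=\cP\cL^1\cP$. An operator is \emph{block diagonal} if it commutes with all $P_j$. The variable $t$ is often omitted.

\subsection{The slow generator}

We represent on $\cA$ the restriction of $\cL^{[g]}$ to its slow subspace. The choice of coordinates matters for positivity, and we make it in three steps.

First we block diagonalise the evolution between jumps. Let $A=\sum_l\Gamma_l^*\Gamma_l$, let $\hat P_j$ be the Riesz projector of $H-\frac{\ii g}2A$ near $e_j$, and set $S=\sum_j\hat P_jP_j=\un+\ode(g)$. Since $\hat P_jS=SP_j$, we have
\[
S^{-1}\big(-\ii H-\tfrac g2A\big)S=-\ii H+g\hat B,
\]
with $\hat B$ block diagonal. The diagonal blocks of the first order term give $\hat B=-\frac12\sum_jP_jAP_j+\ode(g)$. With $\hat\Gamma_l=S^{-1}\Gamma_lS$,
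\[
\Ad S^{-1}\circ\cL^{[g]}\circ\Ad S=\cL^0+g\hat\cN+g\Phi,\qquad \hat\cN\rho=\hat B\rho+\rho\hat B^*,\qquad \Phi=\sum_l\Ad\hat\Gamma_l .
\]

Next we solve a Bloch equation, as in \cite{BFNPY}. Let $\cS=\sum_{j\ne k}\ii(e_j-e_k)^{-1}P_j\cdot P_k$, so that $\cL^0\cS=\un-\cP$. For small $g$, iteration from $0$ converges to a solution $\cX=\ode(g)$ of
\begin{equation}\label{bloch}
\cX=-g\,\cS\big\{[\hat\cN,\cX]+(\un-\cX)\Phi(\cP+\cX)\big\}.
\end{equation}
It preserves self-adjointness and satisfies $\cX=(\un-\cP)\cX\cP$. Applying $\cL^0$ to \eqref{bloch} gives
\begin{equation}\label{Ghat}
(\cL^0+g\hat\cN+g\Phi)(\cP+\cX)=g(\cP+\cX)\hat\cG,\qquad \hat\cG=\hat\cN\cP+\cP\Phi\cP+\cP\Phi\cX .
\end{equation}

Finally we normalise the trace. There is a unique block diagonal $h=h^*=\un+\ode(g)$ such that $\tr(S(\rho+\cX\rho)S^*)=\tr(h\rho)$ for all $\rho\in\cA$. Set
\[
\cJ=\Ad S\circ(\cP+\cX)\circ\Ad h^{-1/2},\qquad \cG=\Ad h^{1/2}\circ\hat\cG\circ\Ad h^{-1/2},
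\]
and let $B=h^{1/2}\hat Bh^{-1/2}$ and $\cN\rho=B\rho+\rho B^*$. Then $\cJ$ preserves the trace, and therefore
\begin{equation}\label{JG}
\cL^{[g]}\cJ=g\cJ\cG,\qquad \tr\circ\,\cG=0,\qquad \cJ=\cP+\ode(g),\qquad \cG=\tilde\cL+\ode(g).
\end{equation}
All these objects are real analytic functions of $g$, the $e_j$ and the $\Gamma_l$. Hence the last two estimates also hold for the first derivatives in $t$.

The following is a variant of the adiabatic estimate of \cite[\S5]{J}. It is proved in the Appendix.

\begin{prop}\label{adia}
Under {\bf Reg} and {\bf Spec}, $\|\Psi^{\cG}(t,s)\|\le C$ and
\[
\cU(t,s)\cW_s\cP=\cW_t\Psi^{\cG}(t,s)\cP+\Delta_\eps(t,s)+\ode(g).
\]
\end{prop}

Our task is thus to approximate $\Psi^{\cG}$ by completely positive evolutions.

\subsection{Complete positivity after a delay}

Let $n=\dim\cH<\infty$. For maps preserving self-adjointness, write $\cY\preceq\cZ$ if $\cZ-\cY$ is CP. We use three rules.
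\begin{itemize}
\item[(O1)] If $\pm\cY\preceq\cY'$ and $\pm\cZ\preceq\cZ'$, then $\pm\cY\cZ\preceq\cY'\cZ'$.
\item[(O2)] $\pm\cY\preceq b\sum_w\Ad V_w$ if and only if $\cY=\sum y_{ww'}V_w\cdot V_{w'}^*$ for a Hermitian matrix $y$ with $\|y\|\le b$.
\item[(O3)] $\sum_w\Ad V_w\preceq\sum_v\Ad V'_v$ if and only if $\sum_w|\ell(V_w)|^2\le\sum_v|\ell(V'_v)|^2$ for all linear forms $\ell$ on $\cB(\cH)$. The sums may be replaced by integrals.
\end{itemize}
The first follows by expanding $(\cY'\pm\cY)(\cZ'+\cZ)+(\cY'\mp\cY)(\cZ'-\cZ)$. The other two hold because $\preceq$ is the order of the Choi matrices \cite{C}, and the Choi matrix of $V\cdot V'^*$ is the rank one operator $|V\rangle\langle V'|$ on $\cB(\cH)$.

\begin{prop}\label{pos}
Let $\cE_s=\e^{-s\cN}\e^{s\cG}$, acting on $\cA$. There are $T$, $C$ and $g_0$ such that for $0<g\le g_0$:

\noindent a) $\cE_s\succeq\un$ for $Tg\le s\le1$, and $\e^{s\cG}$ is CP for all $s\ge Tg$;

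\noindent b) $\cG-\cN+Cg\,\cE_1\succeq0$ and $\cE_2\preceq C\cE_1$.

The same holds for the pair $(\hat\cN,\hat\cG)$ defined by \eqref{bloch} and \eqref{Ghat} from any block diagonal $\hat B$ and any operators $\hat\Gamma_l$. The constants depend only on $n$, $|I|$, $G$ and a bound on the norms of these operators.
\end{prop}

\begin{proof}
Conjugation by $\Ad h^{1/2}$ preserves $\preceq$. So it is enough to treat $(\hat\cN,\hat\cG)$, and we drop the hats. Fix $s$ with $g\le s\le1$. No constant below depends on $s$.

\emph{Step 1: a norm adapted to the jumps.} Let $D=n^2$ and, for $a=(l,k,j)$, let $\Gamma_a=P_k\Gamma_lP_j$. Set
\[
\Gamma_{a,r}=s^{r+1/2}\ad_B^r(\Gamma_a),\qquad \Theta=\sum_a\sum_{r=0}^{D-1}\Ad\Gamma_{a,r},\qquad \cM=\sum_{m=1}^D\Theta^m ,
\]
where $\ad_B=[B,\cdot]$. Define
\[
|\cY|=\inf\{b\ge0:\ \pm\cY\preceq b\cM\}.
\]
This is a norm on the real space where it is finite. We claim that
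\begin{equation}\label{rules}
|\cY\cZ|\le C|\cY||\cZ|,\quad |\cP\cY|+|\cY\cP|+|\cS\cY|\le C|\cY|,\quad |\Phi|\le\frac Cs,\quad |[\cN,\cY]|\le\frac Cs|\cY| .
\end{equation}
By the Cayley--Hamilton theorem, $\Theta^{D+1},\dots,\Theta^{2D}$ are real linear combinations of $\Theta,\dots,\Theta^D$ with bounded coefficients. Hence $\cM^2\preceq C\cM$, and (O1) gives the first bound. The second follows from (O1), $\pm\cS\preceq C\cP$ and $\cP\cM=\cM\cP=\cM$. The third follows from (O2), because $\Gamma_l=s^{-1/2}\sum_{k,j}\Gamma_{(l,k,j),0}$.

For the fourth, write $\cM=\sum_w\Ad V_w$, where $V_w$ runs over the products of $1$ to $D$ factors $\Gamma_{a,r}$ with $r<D$. We have $s[B,\Gamma_{a,r}]=\Gamma_{a,r+1}$. By Cayley--Hamilton for $s\ad_B$, the operator $\Gamma_{a,D}$ is a bounded combination of the $\Gamma_{a,r}$ with $r<D$. Leibniz' rule then gives $s[B,V_w]=\sum_v\beta_{vw}V_v$ with $\|\beta\|\le C$. In the representation (O2), passing from $\cY$ to $s[\cN,\cY]$ replaces $y$ by $\beta y+y\beta^*$. This proves \eqref{rules}.

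\emph{Step 2: the Bloch equation.} If $|\cX|\le1$, the right side of \eqref{bloch} has norm $|\cdot|$ at most $Cg/s$, by \eqref{rules}. For $s\ge Tg$ with $T$ large, this is at most $1$. So all iterates from $0$ satisfy $|\cX|\le Cg/s$, and so does their limit. Thus
\begin{equation}\label{Sigma}
\cG=\cN+\Phi_0+\Sigma,\qquad \Phi_0=\cP\Phi\cP=\sum_a\Ad\Gamma_a,\qquad |\Phi_0|\le\frac Cs,\qquad |\Sigma|\le\frac{Cg}{s^2}.
\end{equation}
Put $\cY(u)=\e^{-u\cN}\cY\e^{u\cN}$. By \eqref{rules}, $|\cY(u)|\le C|\cY|$ for $0\le u\le s$. The map $\cE_s$ is the Dyson series of $\Phi_0(u)+\Sigma(u)$ on $[0,s]$. Let $\cE^0_s$ be that of $\Phi_0(u)$ alone. Comparing the two series term by term, we get
\begin{equation}\label{dys}
|\cE_s-\cE^0_s|\le Cg/s,\qquad |\cE_s-\un|\le C .
\end{equation}

\emph{Step 3: a lower bound.} Let $J_i=[(i-1)/D,i/D]$ for $1\le i\le D$. For a linear form $\ell$, the function $f(v)=\ell(\e^{-svB}\Gamma_a\e^{svB})$ solves $\chi(\partial_v)f=0$, where $\chi$ is the characteristic polynomial of $-s\ad_B$. This polynomial is monic of degree $D$ with bounded coefficients. A non zero solution of such an equation does not vanish on an interval. By compactness of the sets of coefficients and of normalised initial data,
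\[
\int_{J_i}|f(v)|^2dv\ge c\sum_{r<D}|f^{(r)}(0)|^2=\frac cs\sum_{r<D}|\ell(\Gamma_{a,r})|^2 .
\]
By (O3), $\int_{sJ_i}\Phi_0(u)du\succeq c\,\Theta$. All integrands in $\cE_s^0$ are CP. Restricting the term of order $m\le D$ to $sJ_m\times\dots\times sJ_1$, we find $\cE^0_s\succeq\un+c\cM$. If $T$ is large enough, \eqref{dys} now yields
\begin{equation}\label{two}
\un+c\cM\preceq\cE_s\preceq\un+C\cM,\qquad Tg\le s\le1 .
\end{equation}

Since $\e^{s\cN}=\Ad\e^{sB}$, the map $\e^{s\cG}$ is CP for these $s$. If $2Tg_0\le1$, the semigroup property extends this to all $s\ge Tg$. For b), take $s=1$. The first claim follows from \eqref{Sigma} and \eqref{two}. For the second, $\cE_2=(\e^{-\cN}\cE_1\e^{\cN})\cE_1$ gives $|\cE_2-\un|\le C$, and we apply \eqref{two} again.
\end{proof}

\section{Lindbladian reduced dynamics}\label{secred}

By Proposition \ref{adia}, Theorem \ref{main} amounts to finding reduced Lindbladians $\cK=\cG+\ode(g)$ with $\Psi^{\cK}-\Psi^{\cG}=\ode(g)$.

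In this section and the next we use the time $\tau=t/\delta\in[0,L]$, where $\delta=\eps/g$ and $L=1/\delta$. We keep the same letters for functions of $\tau$. So $\partial_\tau\Psi^{\cG}=\cG_\tau\Psi^{\cG}$ and $\|\cG_\tau-\cG_{\tau'}\|\le C\delta|\tau-\tau'|$. We set $\cG_\tau=\cG_L$ for $\tau\ge L$. For any reduced Lindbladians $\cK=\cG+\ode(g)$, such as $\tilde\cL$, Duhamel's formula gives
\begin{equation}\label{duh}
\Psi^{\cK}-\Psi^{\cG}=\ode(g/\delta).
\end{equation}
We may therefore assume that $\delta$ is smaller than any fixed constant.

\subsection{A noise which does not accumulate}

For an invertible state $\sigma\in\cA$, equip $\cA$ with the scalar product
\[
\langle x,y\rangle_\sigma=\tr(x^*\sigma^{-1/2}y\sigma^{-1/2}).
\]
H\"older's inequality gives $\|x\|_1\le\|x\|_\sigma$. Let $\Lambda$ be CPTP, with $\sigma'=\Lambda\sigma$ invertible. Its adjoint for the scalar products of $\sigma$ and $\sigma'$ is the Petz map \cite{P}
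\[
\Lambda^\dagger=\Ad\sigma^{1/2}\circ\Lambda^*\circ\Ad\sigma'^{-1/2},
\]
where $\Lambda^*$ is the Hilbert--Schmidt adjoint. It is CPTP and sends $\sigma'$ to $\sigma$. Hence $\Lambda^\dagger\Lambda$ is self-adjoint, non negative and of spectral radius one, so that
\begin{equation}\label{contr}
\|\Lambda x\|_{\sigma'}\le\|x\|_\sigma .
\end{equation}
For Markov chains, $\Lambda^\dagger\Lambda$ is Fill's multiplicative reversiblization \cite{F}. Our noise is built from its powers.

To have an invertible reference state, we use an auxiliary depolarised evolution. Let $\cD x=\tr(x)\un/n$ and, for $0<\alpha\le1$,
\[
\cG^\sharp_\tau=\cG_\tau+\alpha(\cD-\un).
\]
Denote its propagator by $\Psi^\sharp$ and put $\Lambda_\tau=\Psi^\sharp(\tau+1,\tau)$. Since $\cD\Psi^\sharp=\cD$,
\begin{equation}\label{sharp}
\Psi^\sharp(\tau,\tau')=\e^{-\alpha(\tau-\tau')}\Psi^{\cG}(\tau,\tau')+\alpha\int_{\tau'}^\tau\e^{-\alpha(\tau-u)}\Psi^{\cG}(\tau,u)\cD\,du .
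\end{equation}
For $0\le\tau-u\le2$ we have $\Psi^{\cG}(\tau,u)(\un)=\e^{(\tau-u)\tilde\cL_\tau}(\un)+\ode(g+\delta)\ge c\un$, as one sees by keeping the term without jumps. Also $\Psi^{\cG}(\tau+1,\tau)=\e^{\cG_\tau}+\ode(\delta)$. Since the Choi matrix of $\cD$ is $\un/n$, every map $\cY$ preserving self-adjointness satisfies $\pm\cY\preceq C\|\cY\|\cD$. Therefore
\begin{equation}\label{Lam}
\Lambda_\tau\succeq\e^{-\alpha}\e^{\cG_\tau}+(c\alpha-C\delta)\cD ,
\end{equation}
with constants independent of $\alpha$. The term $C\delta$ is absent if $\cG_\tau$ is constant.

\begin{lem}\label{noise}
Let $\sigma_\tau$ be invertible states solving $\dot\sigma_\tau=\cG^\sharp_\tau\sigma_\tau$, and suppose that for $0\le\tau\le L+1$
\begin{equation}\label{hyp}
\Lambda_\tau\succeq\e^{-1}\e^{\cG_\tau},\qquad \det\sigma_{\tau+1}\le C\det\sigma_\tau .
\end{equation}
Define
\[
\Xi_\tau=\Lambda_\tau^\dagger\Lambda_\tau,\qquad \cF_\tau=\sum_{k=1}^n(\un-\Xi_\tau^k),\qquad F_\tau[x]=\langle x,\cF_\tau x\rangle_{\sigma_\tau},
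\]
where the adjoint refers to $\sigma_\tau$ and $\sigma_{\tau+1}$. There is a constant $C_1$ such that the following holds with $\eta=C_1g$, for $g$ small. No constant depends on $L$ or $\alpha$.

\noindent a) $\|\cF_\tau\|\le2n$, $\tr\circ\,\cF_\tau=0$, and $\cG_\tau-\cN_\tau+\zeta(n\un-\cF_\tau)\succeq0$ for all $\zeta\ge\eta$. Consequently $\cG_\tau-\zeta\cF_\tau$ is a reduced Lindbladian for $\zeta\ge\eta$.

\noindent b) $0\le F_\tau[x]\le n^2\big(\|x\|_{\sigma_\tau}^2-\|\Lambda_\tau x\|_{\sigma_{\tau+1}}^2\big)$.

\noindent c) If $b$ is continuous and $\dot z=(\cG^\sharp-\eta\cF)z+\cF b$ on $[0,L+1]$, then
\[
\sup_\tau\|z_\tau\|_{\sigma_\tau}^2+\int_0^{L+1}F[z]\,d\tau\le C\Big(\|z_0\|_{\sigma_0}^2+\int_0^{L+1}F[b]\,d\tau\Big).
\]
\end{lem}

Part c) is a smoothness estimate in the spirit of \cite{K2}.

\begin{proof}
a) By \eqref{hyp} and Proposition \ref{pos},
\[
\Lambda_\tau\succeq\e^{-1}\Ad\e^B\circ\cE_1\succeq\e^{-1}\Ad\e^B .
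\]
So $\Lambda_\tau$ and $\Xi$ are CPTP, which gives the first two claims. Moreover
\[
\Xi^k\succeq\e^{-2k}\Ad R^k\circ\cE_1\quad(k\ge1),\qquad R=\sigma_\tau^{1/2}\e^{B^*}\sigma_{\tau+1}^{-1/2}\e^B .
\]
As $\Xi$ preserves the trace and dominates $\e^{-2}\Ad R$, we have $\|R\|\le\e$. By \eqref{hyp}, $|\det R|\ge c$. By Cayley--Hamilton, $\un$ is then a linear combination of $R,\dots,R^n$ with bounded coefficients. Rule (O2) gives $\un\preceq C\sum_{k=1}^n\Ad R^k$, and hence
\[
\cE_1\preceq C\sum_{k=1}^n\Xi^k=C(n\un-\cF).
\]
The third claim now follows from Proposition \ref{pos} b). It shows that $\cG-\zeta\cF$ is the sum of a CP map on $\cA$ and of $\rho\mapsto B'\rho+\rho B'^*$, where $B'=B-n\zeta/2$ is block diagonal. Since it also annihilates the trace, it is a reduced Lindbladian.

b) The map $\Xi$ is self-adjoint with spectrum in $[0,1]$, and $0\le1-\xi^k\le k(1-\xi)$ on this interval.

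c) We write $\|\cdot\|_\sigma$ for the norm at the current time. The family $\cK^\sharp=\cG^\sharp-\eta\cF$ consists of reduced Lindbladians, and $\dot\sigma=\cK^\sharp\sigma$ because $\cF\sigma=0$. By \eqref{contr}, there are non negative quadratic forms $Q_\tau$ such that every $C^1$ curve $x$ satisfies
\begin{equation}\label{energy}
\frac d{d\tau}\|x\|_\sigma^2=-Q[x]+2\re\langle x,\dot x-\cK^\sharp x\rangle_\sigma .
\end{equation}
Let $\phi=\int F[z]$ and $\beta=\int F[b]$, with integrals over $[0,L+1]$. By \eqref{energy} and the Cauchy--Schwarz inequality, both $\sup\|z\|_\sigma^2$ and $\int Q[z]$ are at most
\[
a:=\|z_0\|^2_{\sigma_0}+2\sqrt{\phi\beta}.
\]

Fix $\tau\le L$. For $v\in[\tau,\tau+1]$, let $x_v=\Psi^\sharp(v,\tau)z_\tau$ and $w=x-z$. Since $\dot x=\cK^\sharp x+\eta\cF x$,
\[
\|z_\tau\|_{\sigma_\tau}^2-\|\Lambda_\tau z_\tau\|^2_{\sigma_{\tau+1}}=\int_\tau^{\tau+1}\big(Q[x]-2\eta F[x]\big)\le2\int_\tau^{\tau+1}\big(Q[z]+Q[w]\big).
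\]
We have $w_\tau=0$ and $\dot w=\cK^\sharp w+\cF(\eta w+\eta z-b)$. Thus \eqref{energy} gives
\[
\frac d{dv}\|w\|_\sigma^2+Q[w]\le C\|w\|_\sigma^2+\eta^2F[z]+F[b].
\]
By Gronwall's lemma and b),
\[
F_\tau[z_\tau]\le C\int_\tau^{\tau+1}\big(Q[z]+\eta^2F[z]+F[b]\big).
\]
Integrate over $\tau\in[0,L]$, and use $F[z]\le n^2a$ on $[L,L+1]$. This gives $\phi\le C(a+\eta^2\phi+\beta)$. For small $\eta$ we conclude that $\phi$, and then $a$, are at most $C(\|z_0\|^2_{\sigma_0}+\beta)$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{main} i)]
Take $\alpha=\kappa\delta$, with a constant $\kappa$ so large that \eqref{Lam} becomes
\begin{equation}\label{Lam2}
\Lambda_\tau\succeq\e^{-\alpha}\e^{\cG_\tau}+\delta\cD .
\end{equation}
We may assume $\alpha\le1$. Let $\sigma_\tau=\Psi^\sharp(\tau,0)(\un/n)$. By \eqref{sharp}, $\sigma_\tau\ge c\un$ for $\tau\le2$. By \eqref{Lam2}, all $\sigma_\tau$ are invertible states.

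We check the second condition in \eqref{hyp}, which is clear for $\tau\le1$. For $\tau\ge1$, take $\cG$ and $\cN$ at time $\tau-1$. Proposition \ref{pos} b) gives $\e^{2\cG}\preceq C\e^{\cN}\e^{\cG}$. With \eqref{Lam2},
\[
\sigma_{\tau+1}\le\e^{2\cG}\sigma_{\tau-1}+C\delta\un\le C\e^{\cN}\big(\e^{\cG}\sigma_{\tau-1}+\delta\un\big)\le C\e^B\sigma_\tau\e^{B^*},
\]
and it remains to take determinants. So Lemma \ref{noise} applies, and we set
\begin{equation}
\cK_\tau=\cG_\tau-\eta\cF_\tau .
\end{equation}
This is a continuous family of reduced Lindbladians, equal to $\tilde\cL_\tau+\ode(g)$.

Let $\rho\in\cA$ be a state and $y_\tau=\Psi^{\cG}(\tau,0)\rho$. By Proposition \ref{adia}, $y$ is bounded on $[0,L+2]$, so $y_{\tau+1}=\e^{\cG_\tau}y_\tau+\ode(\delta)$. If $\pm y_\tau\le M\sigma_\tau$ and $M$ exceeds a fixed constant, then \eqref{Lam2} gives
\[
\pm y_{\tau+1}\le M\e^{\cG_\tau}\sigma_\tau+C\delta\un\le M\e^{\alpha}\sigma_{\tau+1}.
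\]
Starting from $\tau\le1$ and using $\alpha L=\kappa$, we obtain $\pm y_\tau\le C\sigma_\tau$ on $[0,L+2]$. Therefore $|\langle y_\tau,x\rangle_{\sigma_\tau}|\le C\|x\|_1$ for all $x\in\cA$. Since $\|\Lambda_\tau y_\tau-y_{\tau+1}\|_1\le C\delta$, expanding the square shows that
\[
\|\Lambda_\tau y_\tau\|^2_{\sigma_{\tau+1}}\ge\|y_{\tau+1}\|^2_{\sigma_{\tau+1}}-C\delta .
\]
The bound in Lemma \ref{noise} b) now telescopes:
\begin{equation}\label{tele}
\int_0^{L+1}F[y]\,d\tau\le n^2\int_0^1\|y_\tau\|_{\sigma_\tau}^2d\tau+C\delta(L+1)\le C .
\end{equation}

Let $z_\tau=\e^{-\alpha\tau}(\Psi^{\cK}(\tau,0)\rho-y_\tau)$. It is traceless, so $\cD z=0$. Hence it solves the equation of Lemma \ref{noise} c) with $z_0=0$ and $b=-\eta\e^{-\alpha\tau}y$. By \eqref{tele}, $\|z_\tau\|_1\le\|z_\tau\|_{\sigma_\tau}\le C\eta$. As $\e^{\alpha\tau}\le\e^\kappa$ on $[0,L]$, we get $\|(\Psi^{\cK}-\Psi^{\cG})(\tau,0)\rho\|_1\le Cg$. A general element of $\cA$ is treated by decomposing it into four multiples of states.
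\end{proof}

\subsection{Analytic data}

We use two known results. The first is the Kreiss matrix theorem \cite[\S2.3]{KL}: if a matrix $M$ satisfies $\|(\lambda-M)^{-1}\|\le C/\re\lambda$ for $\re\lambda>0$, there is a Hermitian matrix $Y$ with
\begin{equation}\label{kreiss}
C_2^{-1}\le Y\le C_2,\qquad YM+M^*Y\le0,
\end{equation}
where $C_2$ depends only on $C$ and the size of $M$.

The second is that the globally subanalytic sets form an o-minimal structure \cite{DM}. We call its sets and maps \emph{definable}. They include the semialgebraic ones and the restrictions of analytic functions to compact boxes, and they are stable under first order definitions. A definable family of non empty sets has a definable selection. For a definable family of real functions on $[0,1]$, there is an integer $m$ such that each function is $C^1$ and monotone on the intervals left after removing at most $m$ points.

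\begin{proof}[Proof of Theorem \ref{main} ii) for analytic data]
Fix $t$ and $g$, and apply the preceding construction to the constant generator $\cG=\cG_t$, with any $0<\alpha\le1$. By \eqref{Lam}, $\Lambda\succeq c\alpha\cD$. So $\Lambda$ is a strict contraction on traceless operators, and its fixed points are the multiples of one invertible state $\sigma$. Since $\Psi^\sharp$ commutes with $\Lambda$ and preserves the trace, $\cG^\sharp\sigma=0$. Thus \eqref{hyp} holds with $\sigma_\tau\equiv\sigma$, for any $L$.

Use Lemma \ref{noise} c) with $b=(\eta-\zeta)z$. There is a constant $\zeta_0>0$ such that, for $\eta\le\zeta_0$ and complex $|\zeta|\le4\zeta_0$, the term in $b$ is absorbed by the left side. Then $\cG^\sharp-\zeta\cF$ generates a bounded semigroup. Let $\alpha\to0$ along a sequence on which $\cF$ converges. The limit, still called $\cF$, satisfies Lemma \ref{noise} a), and $\cG-\zeta\cF$ has no eigenvalue with positive real part for $|\zeta|\le4\zeta_0$.

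We turn this spectral information into a bound in trace norm. For $\re\lambda>0$, Cramer's rule gives $(\lambda-\cG+\zeta\cF)^{-1}=p(\zeta)/q(\zeta)$, with polynomials of degree at most $n^2$. The determinant $q$ has no zero in $|\zeta|\le4\zeta_0$, so $c\le|q(\zeta)/q(0)|\le C$ for $|\zeta|\le2\zeta_0$. For real $\zeta\in[\zeta_0,2\zeta_0]$, the map $\cG-\zeta\cF$ generates contractions, so $\|p(\zeta)\|\le C|q(0)|/\re\lambda$. Lagrange interpolation extends this bound to the disc, and
\[
\|(\lambda-\cG+\zeta\cF)^{-1}\|\le C/\re\lambda,\qquad |\zeta|\le2\zeta_0 .
\]
Hence, for every such $\zeta$, \eqref{kreiss} can be solved for $M=\cG-\zeta\cF$, written in a fixed basis of $\cA$.

The map $(t,g)\mapsto\cG_t$ is definable. Consider the following conditions on $\cF$: $\|\cF\|\le2n$, the map $\cG_t-C_1g\cF$ is a reduced Lindbladian, and \eqref{kreiss} is solvable for $\cG_t-\zeta\cF$ whenever $|\zeta|\le2\zeta_0$. They are definable in $(t,g,\cF)$, and we have shown that they can be met for each $(t,g)$. Choose a definable solution $\cF_t$, and then a definable solution $Y(t,g,\zeta)$ of \eqref{kreiss}. The real and imaginary parts of the entries of $Y$ are bounded, and are $C^1$ and monotone in $t$ outside a uniformly bounded number of points. So $\int_0^1\|\partial_tY\|dt\le C$.

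If $\eps\partial_tx=g(\cG_t-\zeta\cF_t)x$, then $\partial_t(x^*Yx)\le C\|\partial_tY\|\,x^*Yx$ outside these points. At each of them, $x^*Yx$ increases at most by the factor $C_2^2$. Hence $\Psi^{\cG-\zeta\cF}(t,s)$ is bounded uniformly in $\eps$, $g$ and $|\zeta|\le2\zeta_0$. It is holomorphic in $\zeta$, so the Schwarz lemma gives $\Psi^{\cK}-\Psi^{\cG}=\ode(\eta)$ for $\cK_t=\cG_t-\eta\cF_t$. For constant data we take $\cF$ and $Y$ independent of $t$, and definability is not needed.
\end{proof}

\subsection{Simple spectrum}

\begin{proof}[Proof of Theorem \ref{main} ii) for simple spectrum]
By Proposition \ref{pos}, $\e^{Tg\cG_t}$ is a $d\times d$ stochastic matrix. So
\begin{equation}\label{Ksimple}
\cK_t=\frac{\e^{Tg\cG_t}-\un}{Tg}=\cG_t+\ode(g)
\end{equation}
is a Markov generator, uniformly Lipschitz in $t$. With $\psi(x)=(\e^x-1-x)/(x(\e^x-1))$, which is analytic near $0$,
\begin{equation}\label{fact}
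\cK-\cG=Tg\;\cK\,\psi(Tg\cG)\,\cG .
\end{equation}
We show that each of the two outer factors is square integrable along its own evolution. Let $M$ stand for $\cK$ or $\cG$. In both cases $\|\e^{uM_\tau}\|\le C$ for all $u\ge0$, and $\Psi^M$ is bounded.

By a theorem of Dmitriev and Dynkin \cite{DD}, an eigenvalue $\xi\ne1$ of a $d\times d$ stochastic matrix satisfies $|\arg(1-\xi)|\le\frac\pi2-\frac\pi d$. An eigenvalue $\lambda$ of $\cG$ corresponds to an eigenvalue $\lambda(1+\ode(g))$ of $\cK$. So for small $g$, the non zero eigenvalues of $M$ satisfy $|\arg(-\lambda_i)|\le\frac\pi2-\frac\pi{2d}$.

Let $r>0$ and $\Pi=\prod_{i=1}^d(r+|\lambda_i|)$. For $z\in[r,2r]$, the resolvent of $M$ has norm at most $C/r$, so the adjugate of $z-M$ has norm at most $C\Pi/r$. The adjugate is a polynomial of degree $d-1$, so by interpolation the same bound holds for $|z|=r$. If moreover $|\arg z|\le\frac\pi2+\frac\pi{4d}$, then $|\det(z-M)|\ge c\Pi$. Thus $\|(z-M)^{-1}\|\le C/|z|$ in this sector, and the usual contour integral gives
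\begin{equation}\label{sect}
\|M_\tau\e^{uM_\tau}\|\le\frac C{1+u},\qquad u\ge0 .
\end{equation}

Let $\tau_0\le\tau\le\tau_1$. For $0\le u\le\tau-\tau_0$,
\[
\Psi^M(\tau,\tau-u)=\e^{uM_\tau}+\int_0^u\e^{vM_\tau}(M_{\tau-v}-M_\tau)\Psi^M(\tau-v,\tau-u)\,dv .
\]
By \eqref{sect}, $\|M_\tau\Psi^M(\tau,\tau_0)\|\le C/(1+u)+C\delta u$. Choose $u=\min(\tau-\tau_0,\delta^{-1/2})$, and argue in the same way on $[\tau,\tau_1]$. We get
\[
\|M_\tau\Psi^M(\tau,\tau_0)\|\le\frac C{1+\tau-\tau_0}+C\sqrt\delta,\qquad
\|\Psi^M(\tau_1,\tau)M_\tau\|\le\frac C{1+\tau_1-\tau}+C\sqrt\delta .
\]
Both right sides are bounded in $L^2([\tau_0,\tau_1])$, because $\tau_1-\tau_0\le1/\delta$. By Duhamel's formula, \eqref{fact} and the Cauchy--Schwarz inequality,
\[
\|(\Psi^{\cK}-\Psi^{\cG})(\tau_1,\tau_0)\|\le Cg\int_{\tau_0}^{\tau_1}\|\Psi^{\cK}(\tau_1,\tau)\cK_\tau\|\,\|\cG_\tau\Psi^{\cG}(\tau,\tau_0)\|\,d\tau\le Cg .\qedhere
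\]
\end{proof}

\section{Back to the uncorrected reduced dynamics}\label{secback}

\subsection{The regime $g^3\ll\eps$}

Let the spectrum be simple, with $P_j=|j\rangle\langle j|$. For all $j,k$, including $j=k$, put
\[
\gamma_{kj}=\sum_l|\langle k|\Gamma_l|j\rangle|^2,\qquad \hat\gamma_{kj}=\sum_l|\langle k|\hat\Gamma_l|j\rangle|^2=\gamma_{kj}+\ode(g\sqrt{\gamma_{kj}}+g^2).
\]
In the basis $(P_j)$, the matrix of $\tilde\cL$ is $\gamma$ minus a bounded non negative diagonal matrix. By \eqref{bloch}, $\cP\Phi\cX=-g\cP\Phi\cS\Phi\cP+\ode(g^2)$, and by (O1), $\pm\cP\Phi\cS\Phi\cP\preceq C(\cP\Phi\cP)^2$. The matrix of $\hat\cN$ is diagonal, and conjugation by $\Ad h^{1/2}$ multiplies each entry by $1+\ode(g)$. Finally, the generator \eqref{Ksimple} is $\cK=\cG+\frac12Tg\tilde\cL^2+\ode(g^2)$. Altogether, with $\gamma^2$ the matrix square,
\begin{equation}\label{rates}
\cK_{kj}=\hat\gamma_{kj}+\ode\big(g\gamma_{kj}+g(\gamma^2)_{kj}+g^2\big),\qquad k\ne j .
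\end{equation}
So corrections of order $g$ only connect levels which are already connected by one or two jumps.

\begin{proof}[Proof of Theorem \ref{first} i)]
Let $\theta=g/\sqrt\delta=\sqrt{g^3/\eps}$. By Theorem \ref{main} ii), it is enough to show that $\Psi^{\cK}-\tilde\Psi=\ode(\theta)$. This is trivial for $\theta\ge1$ and follows from \eqref{duh} for $\delta\ge1$. Assume $\theta,\delta\le1$.

Let $p(\tau)=\Psi^{\cK}(\tau,0)p(0)$, with $p(0)$ a probability vector. On $[0,\tau_1]$, let $X$ solve the backward equation $\dot X_j=-\sum_k\gamma_{kj}(X_k-X_j)$ with real data $|X_j(\tau_1)|\le1$. Then $|X_j|\le1$ throughout. Set $V=\cK-\tilde\cL$ and
\[
E=\sum_{j,k}p_j\gamma_{kj}(X_k-X_j)^2,\qquad r=\sum_{j,k}p_j|V_{kj}||X_k-X_j|,\qquad \bar r=\int_0^{\tau_1}r\,d\tau .
\]
The columns of $V$ sum to zero, so
\[
\frac d{d\tau}\sum_jp_jX_j=\sum_{j,k}p_jV_{kj}(X_k-X_j),\qquad \frac d{d\tau}\sum_jp_jX_j^2=E+\sum_{j,k}p_jV_{kj}(X_k^2-X_j^2).
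\]
By the first identity and duality, it suffices to prove $\bar r\le C\theta$. The second gives $\int E\le1+2\bar r$.

By Cayley--Hamilton, $\gamma\e^\gamma$ is a bounded combination of $\un,\gamma,\dots,\gamma^{d-1}$. Also $c\,\e^\gamma\le\e^{\tilde\cL}\le\e^\gamma$ entrywise. Hence $\gamma\e^{\tilde\cL}\le C\e^{\tilde\cL}$ entrywise. For $\tau\ge1$ we have $p(\tau)=\e^{\tilde\cL_\tau}p(\tau-1)+\ode(g+\delta)$, and therefore
\begin{equation}\label{harn}
(\gamma p)_m\le C(p_m+g+\delta).
\end{equation}
By the Cauchy--Schwarz inequality, $\sum p_j\sqrt{\gamma_{kj}}|X_k-X_j|\le C\sqrt E$. Together with \eqref{harn}, this gives
\[
\sum_{j,k}p_j(\gamma^2)_{kj}|X_k-X_j|\le\sum_{j,m,k}p_j\gamma_{mj}\gamma_{km}\big(|X_k-X_m|+|X_m-X_j|\big)\le C(\sqrt E+g+\delta).
\]
By \eqref{rates}, $r\le Cg(\sqrt E+g+\delta)$ for $\tau\ge1$, while $r\le Cg$ at all times. Since $\tau_1\le1/\delta$,
\[
\bar r\le C\big(g+\theta^2+\theta\sqrt{1+2\bar r}\,\big).
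\]
As $g\le\theta\le1$, this implies $\bar r\le C\theta$.
\end{proof}

\subsection{The slow drive regime}

\begin{proof}[Proof of Theorem \ref{first} ii)]
By {\bf Mix} and the contraction principle, $\e^{u_0\tilde\cL_t}$ fixes a unique state $\nu_t$. By uniqueness, this state is stationary. It is Lipschitz in $t$, because $\|\nu_t-\nu_{t'}\|_1\le\frac12\|\nu_t-\nu_{t'}\|_1+C|t-t'|$.

By \eqref{duh}, we may take $\delta$ small. Then $\tilde\Psi(\tau+u_0,\tau)=\e^{u_0\tilde\cL_\tau}+\ode(\delta)$ has norm at most $3/4$ on traceless operators. The map $\cG-\tilde\cL=\ode(g)$ has traceless range, so
\[
\|(\Psi^{\cG}-\tilde\Psi)(\tau,0)\|=\Big\|\int_0^\tau\tilde\Psi(\tau,u)(\cG_u-\tilde\cL_u)\Psi^{\cG}(u,0)\,du\Big\|\le Cg\int_0^\tau\e^{-c(\tau-u)}du\le Cg .
\]
With Proposition \ref{adia}, this is the first claim. Finally, $f(\tau)=\|\tilde\Psi(\tau,0)\rho-\nu_\tau\|_1$ satisfies $f(\tau+u_0)\le\frac12f(\tau)+C\delta$, which yields \eqref{slow}.
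\end{proof}

\section{Examples}\label{ex}

The data in this section are constant, so $\cW_t=\un$ and $\Delta_\eps=0$. Dots denote derivatives in $u=t/\eps$.

\subsection{Simple spectrum}

On $\mathbb C^3$, with a parameter $0\le\mu\le1$, let
\[
H=|2\rangle\langle2|+3|3\rangle\langle3|,\qquad \Gamma_1=|1\rangle\big(\langle1|+\langle2|\big),\qquad \Gamma_2=|3\rangle\big(\ii\mu\langle1|+\langle2|\big),
\]
and take the initial state $P_1$.

First let $\mu=0$. Then $\tilde\Psi(t,0)P_1=P_1$. In the Lindblad equation, the entries $x=\rho_{11}$, $y=\rho_{22}$ and $a+\ii b=\rho_{21}$ obey the closed system
\[
\dot x=g(y+a),\quad \dot y=-g(2y+a),\quad \dot a=b-\tfrac g2(3a+x+y),\quad \dot b=-a-\tfrac{3g}2b .
\]
At $u=\pi$ we find $|\rho_{21}|=g+\ode(g^2)$. So no approximation with values in $\cA$ has an error $o(g)$.

Look for an eigenvector of this system with eigenvalue $\lambda$ and $x+y=1$. With $m=\lambda+3g/2$, the equations are
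\[
y=-\frac\lambda g,\qquad b=\frac g{2(1+m^2)},\qquad a=-mb,\qquad \lambda(\lambda+2g)=-\frac{g^3m}{2(1+m^2)} .
\]
The implicit function theorem, applied to $\lambda/g^3$, gives a real root $\lambda=-\frac38g^3+\ode(g^5)$. The eigenvector is $P_1+\ode(g)$. Since the evolution is a contraction,
\[
\tr\big(P_1\cU(t,0)P_1\big)=\exp\Big(-\big(\tfrac38+\ode(g^2)\big)\frac{g^3t}\eps\Big)+\ode(g).
\]
Hence, as $g\to0$, the dynamics $\tilde\Psi$ is accurate only if $g^3/\eps\to0$.

Now let $g^3\ll\eps\ll g$ and $\mu=\sqrt{\eps/g}$, so that $g/\mu=\theta=\sqrt{g^3/\eps}$. The operator $S$ fixes $|3\rangle$, preserves its orthogonal complement, and satisfies $S|1\rangle=|1\rangle+\frac{\ii g}2(1+\ii\mu)|2\rangle+\ode(g^2)$. By \eqref{rates},
\[
\cK_{31}=\mu^2+\mu g+\ode(g\mu^2+g^2),\qquad \cK_{21},\ \cK_{13},\ \cK_{23}=\ode(g^2).
\]
By Theorem \ref{main} and Duhamel's formula, the population of level $1$ at $t=1$ is $\e^{-1-\theta}+\ode(g+\theta^2)$. The dynamics $\tilde\Psi$ predicts $\e^{-1}$. So the error in \eqref{cube} is of exact order $\theta$.

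\subsection{A degenerate level}

On $\mathbb C^3$, with basis $|0\rangle,|1\rangle,|2\rangle$, take $H=|2\rangle\langle2|$ and the single jump operator
\[
\Gamma=|0\rangle\langle0|+|1\rangle\big(\langle1|+\langle2|\big).
\]
The operator $|1\rangle\langle0|$ belongs to $\cA$ and is annihilated by $\tilde\cL$. The span of $|1\rangle\langle0|$ and $|2\rangle\langle0|$ is invariant under $\cL^{[g]}$, which acts on it by
\[
\begin{pmatrix}0&g/2\\-g/2&-\ii-g\end{pmatrix}.
\]
This matrix has an eigenvalue $\lambda=\ii g^2/4+\ode(g^3)$, with eigenvector $|1\rangle\langle0|+\ode(g)$. Thus
\[
\cU(t,0)\big(|1\rangle\langle0|\big)=\e^{\lambda t/\eps}|1\rangle\langle0|+\ode(g),
\]
and $\tilde\Psi$ is accurate on $[0,1]$ only if $g^2/\eps\to0$.

\section{Generalisation to infinite multiplicities}\label{secgen}

The proof of Proposition \ref{pos} uses the finite dimension. However, the Taylor coefficients in $g$ of the slow dynamics are universal, so their positivity can be tested on a finite dimensional model.

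\begin{prop}\label{transfer}
Assume {\bf Reg} and {\bf Spec}. For every integer $N\ge2$, there are a constant $T$ and CPTP maps $\Omega_t$ on $\cA$ such that $\Omega_t=\e^{Tg\cG_t}+\ode(g^N)$.
\end{prop}

\begin{proof}
Regard $\hat B$ and the $\hat\Gamma_l$ as parameters independent of $g$. For fixed $T$, the map $\cE(g)=\e^{-Tg\hat\cN}\e^{Tg\hat\cG}\cP$ is analytic and bounded on a disc around $g=0$, uniformly for bounded parameters.

A \emph{word} $w$ consists of an origin $j_0$ and $m\ge0$ letters $(l_i,j_i,r_i)$, with $l_i\in I$, $1\le j_i\le d$ and integers $r_i\ge0$. Its end is $j_m$ and its weight is $|w|=\sum_i(r_i+\frac12)$. Put
\[
V_w=\ad_{\hat B}^{r_m}(P_{j_m}\hat\Gamma_{l_m}P_{j_{m-1}})\cdots\ad_{\hat B}^{r_1}(P_{j_1}\hat\Gamma_{l_1}P_{j_0})P_{j_0}.
\]
Consider the maps $V_w\cdot V_{w'}^*$, where $w$ and $w'$ have the same origin, and give them the degree $|w|+|w'|$. Multiplication on the left by $\cS$ or $\cP$ multiplies such a map by a number determined by the two ends. Multiplication on the left by $\Phi$, and the commutator with $\hat\cN$, produce finite sums of such maps and raise the degree by one. A product of two such maps is obtained by concatenation, or is zero if ends and origins do not match. Apply these rules to \eqref{bloch}, order by order, and then to the Dyson series of $\cE(g)$. We obtain the Taylor series in the form
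\begin{equation}\label{taylor}
\cE(g)=\sum_{p\ge0}g^p\sum_{|w|+|w'|=p}c_{ww'}V_w\cdot V_{w'}^* .
\end{equation}
The inner sums are finite. The coefficients $c_{ww'}$ are polynomials in $T$ and the $(e_j-e_k)^{-1}$, and do not depend on $\cH$, $\hat B$ or $\hat\Gamma_l$. They vanish unless $w$ and $w'$ have the same origin and the same end.

We test \eqref{taylor} on the Hilbert space with orthonormal basis $\{|w\rangle:|w|\le N\}$, where words of larger weight are set to zero. We keep the same $e_j$. Let $P_k$ project on the words ending at $k$. Let $\hat\Gamma_l|w\rangle$ be the sum over $k$ of the words obtained by appending $(l,k,0)$ to $w$. Let $\hat B|w\rangle$ be the sum over $i$ of the words obtained by replacing $r_i$ by $r_i+1$. Then $\hat B$ is block diagonal, and $\ad_{\hat B}^r(P_k\hat\Gamma_l)$ appends the letter $(l,k,r)$. So $V_w$ maps the empty word at its origin to $|w\rangle$, and $V_w=0$ if $|w|>N$.

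Take for $T$ the constant of Proposition \ref{pos} for this model. It depends only on $N$, $d$, $|I|$ and $G$. Then $\cE(g)$ is CP in the model for small $g>0$. Applying it to the projector on the empty words gives
\[
\sum_{|w|,|w'|\le N}g^{|w|+|w'|}c_{ww'}|w\rangle\langle w'|\ge0 .
\]
Hence the matrix $(c_{ww'})_{|w|,|w'|\le N}$ is positive semidefinite.

Return to the original system. The map $\sum_{|w|,|w'|\le N}g^{|w|+|w'|}c_{ww'}V_w\cdot V_{w'}^*$ is CP on $\cA$. It contains all terms of \eqref{taylor} with $p\le N$, so it equals $\cE(g)+\ode(g^N)$. Multiplying by $\e^{Tg\hat\cN}$ and conjugating by $\Ad h^{1/2}$, we obtain a CP map $\Omega'=\e^{Tg\cG}+\ode(g^N)$. Since $\e^{Tg\cG}$ preserves the trace, $\tr(\Omega'\rho)=\tr(q\rho)$ on $\cA$, with a positive block diagonal $q=\un+\ode(g^N)$. We take $\Omega=\Omega'\circ\Ad q^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
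Since $\cG_t$ is Lipschitz, $\Psi^{\cG}(t_{i+1},t_i)=\e^{Tg\cG_{t_i}}+\ode(g\eps)=\Omega_{t_i}+\ode(g\eps+g^N)$. Write
\[
\Omega_{t_{m-1}}\cdots\Omega_{t_0}-\Psi^{\cG}(t_m,0)=\sum_{i<m}\Omega_{t_{m-1}}\cdots\Omega_{t_{i+1}}\big(\Omega_{t_i}-\Psi^{\cG}(t_{i+1},t_i)\big)\Psi^{\cG}(t_i,0).
\]
The $\Omega_t$ are contractions, $\Psi^{\cG}$ is bounded and $m\le1/(T\eps)$. So the sum is $\ode(g+g^N/\eps)$. Moreover $\Psi^{\cG}(t,t_m)=\un+\ode(g)$, and Proposition \ref{adia} concludes. In finite dimension we take $\Omega_t=\e^{Tg\cG_t}$, which is CPTP by Proposition \ref{pos}.
\end{proof}

\section{Appendix: Integration by parts}

\begin{proof}[Proof of Proposition \ref{adia} and of \eqref{Delta}]
We follow the classical argument of \cite{K1,ASY}, keeping track of $g$. The contraction $\check\cU(t,s)=\cW_t^{-1}\cU(t,s)\cW_s$ has generator $\eps^{-1}\cL^{[g]}+\cC$, where $\cC=-[W^*KW,\cdot]$. Since $P_j(t)K(t)P_j(t)=0$, we have $\cP\cC\cP=0$. So $\cZ=-\cS\cC\cP$ satisfies $\cL^0\cZ=-\cC\cP$. The map $\cZ$ is $C^1$ and independent of $\eps$ and $g$.

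Let $\cI=\cJ+\eps\cZ$. By \eqref{JG},
\[
\cR:=(\eps^{-1}\cL^{[g]}+\cC)\cI-\cI'-\frac g\eps\cI\cG=\eps(\cC\cZ-\cZ')+\ode(g).
\]
Differentiating $\check\cU(t,r)\cI_r\Psi^{\cG}(r,s)$ in $r$ gives
\[
\check\cU(t,s)\cI_s-\cI_t\Psi^{\cG}(t,s)=\int_s^t\check\cU(t,r)\cR_r\Psi^{\cG}(r,s)\,dr .
\]
Thus $M=\sup_{s\le t}\|\Psi^{\cG}(t,s)\|$ satisfies $M\le C+C(\eps+g)M$. This bounds $M$ when $\eps$ is below some constant. For larger $\eps$, the generator $g\cG/\eps$ is bounded, and so is $M$. The identity can now be written as
\begin{align*}
\check\cU(t,s)\cP-\Psi^{\cG}(t,s)\cP=\eps\Big\{&\cZ_t\Psi^{\cG}(t,s)-\check\cU(t,s)\cZ_s\\
&+\int_s^t\check\cU(t,r)(\cC_r\cZ_r-\cZ_r')\Psi^{\cG}(r,s)\,dr\Big\}+\ode(g).
\end{align*}
For $g=0$ the left side is $\cW_t^{-1}\Delta_\eps(t,s)$, which proves \eqref{Delta}. By Duhamel's formula, $\check\cU$ and $\Psi^{\cG}$ differ from their values at $g=0$ by $\ode(g/\eps)$. So the right side equals $\cW_t^{-1}\Delta_\eps(t,s)+\ode(g)$.
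\end{proof}

\end{document}
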